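\documentclass[11pt]{article}

\usepackage{amssymb, amsthm, amsmath, fullpage}

\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathcal{S}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\Des}{Des}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The character formula for $\lambda$-unimodal cycles as a constant term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Archer's formula expressing an induced character of the
symmetric group as a signed count of $\lambda$-unimodal cycles. We count one set of marked words in
two ways. Both counts are polynomials in the size of the alphabet, and comparing their constant
terms gives the formula.
\end{abstract}

\section{Introduction}

Let $\lambda=(\lambda_1,\ldots,\lambda_k)$ be a composition of $n$. Cut the one-line notation of a
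permutation $\pi\in\S_n$ into consecutive segments of lengths $\lambda_1,\ldots,\lambda_k$. If every
segment first increases and then decreases, $\pi$ is called \emph{$\lambda$-unimodal}. For instance,
$2743\,|\,561$ is $(4,3)$-unimodal. Many characters of $\S_n$ can be computed by counting such
permutations with signs \cite{AR}.\footnote{In \cite{AR,AS,Ath} the segments first decrease and then
increase. Conjugation by $x\mapsto n+1-x$ translates between the two conventions and reverses
$\lambda$.}

Let $\chi$ be the character of $\S_n$ induced from a faithful linear character of the group generated
by an $n$-cycle, and write $\chi_\lambda$ for its value at cycle type $\lambda$. Write $\C_\lambda$ for
the set of $\lambda$-unimodal $n$-cycles and $S(\lambda)$ for the set of partial sums of $\lambda$. The
following theorem was conjectured by Adin and Roichman and proved by Archer \cite{Archer}.

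\begin{theorem}\label{thm:main}
If $\lambda$ is any composition of $n$, then
\[
  \chi_\lambda=\sum_{\pi\in\C_\lambda}(-1)^{|\Des(\pi)\setminus S(\lambda)|}.
\]
\end{theorem}

Archer's proof encodes $\C_\lambda$ by necklaces, not all of them primitive, using a signed
lexicographic order from \cite{AE}. The encoding is many-to-one, so a binomial convolution has to be
inverted, and the resulting sums are evaluated separately for odd and even
$\gcd(\lambda_1,\ldots,\lambda_k)$. A second proof combines the theorem of Gessel and Reutenauer on
descents and cycle type \cite{GR} with a criterion of Adin and Roichman \cite{AR}, made explicit by
Athanasiadis \cite[Prop.~3.2]{Ath}. That deduction is brief, but the criterion carries much of the
work. It is derived either from Roichman's formula for the irreducible characters \cite{Roi,Ram} or
from an expansion in quasisymmetric power sums \cite{AS}. The case $\lambda=(n)$ is contained in an
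identity of Blessenohl and Laue \cite{BL}; see also \cite[Sec.~4.2]{Thibon}.

Our proof is a single double count, and it never has to encode unimodal permutations. We attach to
\emph{every} permutation a polynomial that counts certain marked words. Unimodality and the sign both
appear when its variable is set to $0$, and the same substitution turns the other count into the
formula defining an induced character. No symmetric functions, tableaux, inversion formulas or parity
cases are needed.

Several ingredients are classical, and we prove what we use of them. Lemma~\ref{lem:sort} is the
one-cycle case of the Gessel--Reutenauer bijection \cite{GR}, which also underlies the enumerations of
cycles by descents in \cite{DMP,ET}. The polynomial in Lemma~\ref{lem:P} is a marked version of
Stanley's order polynomial of a labeled chain \cite{Stanley}, and the mark was suggested by the
expansion of the noncommutative power sums in hook ribbons \cite{NCSF}. What we believe to be new is
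the use of marked words to obtain both sides of Theorem~\ref{thm:main} as constant terms.

Section~\ref{sec:background} fixes notation and computes the two constant terms.
Section~\ref{sec:words} relates cycles to primitive words, and Section~\ref{sec:pf} carries out the
double count. Section~\ref{sec:fine}, which is not needed for the theorem, shows that the same count
also proves the criterion mentioned above.

\section{Background}\label{sec:background}

\subsection{Definitions and notation}

Let $[n]=\{1,\ldots,n\}$, and let $\C_n$ be the set of $n$-cycles in $\S_n$. For a sequence
$u=u_1\cdots u_m$ of distinct integers, put $\Des(u)=\{x: u_x>u_{x+1}\}$ and $\des(u)=|\Des(u)|$. The
sequence is \emph{unimodal} if $u_1<\cdots<u_j>\cdots>u_m$ for some $j\in[m]$, its \emph{peak}.

We fix a composition $\lambda$ of $n$ with $k$ positive parts, and write
$\pi^{(1)},\ldots,\pi^{(k)}$ for the segments into which it cuts $\pi\in\S_n$. Thus
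\begin{equation}\label{eq:des}
  |\Des(\pi)\setminus S(\lambda)|=\des(\pi^{(1)})+\cdots+\des(\pi^{(k)}).
\end{equation}

A word $b=b_1\cdots b_m$ over a totally ordered alphabet is \emph{compatible} with $u$ if it is weakly
increasing and $b_x<b_{x+1}$ for every $x\in\Des(u)$. Equivalently, for all $x<y$,
\begin{equation}\label{eq:compat}
  b_x<b_y, \qquad\text{or}\qquad b_x=b_y \text{ and } u_x<u_y.
\end{equation}
A permutation $h\in\S_n$ \emph{fixes} a word $w_1\cdots w_n$ if $x\mapsto w_x$ is constant on each
cycle of $h$. Let $H$ be the group generated by $(1\,2\,\cdots\,n)$. A word of length $n$ is
\emph{primitive} if its $n$ rotations are distinct, that is, if the identity is the only element of $H$
that fixes it.

Now order the alphabet $[k]\times\{0,\ldots,N-1\}$ lexicographically, and say that the letter $(i,a)$
has \emph{color} $i$ and \emph{height} $a$. A \emph{marked word} is a word over this alphabet in which,
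for each $i\in[k]$, exactly $\lambda_i$ letters have color $i$ and one occurrence of the letter $(i,0)$
is marked. The marks are ignored when we call a marked word compatible, fixed or primitive.

\subsection{The character $\chi$}

Let $\psi$ be the faithful linear character of $H$ from which $\chi$ is induced. A permutation of cycle
type $\lambda$ has a centralizer of order $z_\lambda=\lambda_1\cdots\lambda_k\prod_j m_j!$, where $m_j$
is the number of parts of $\lambda$ equal to $j$. The formula for an induced character therefore reads
\begin{equation}\label{eq:ind}
  n\,\chi_\lambda=z_\lambda\sum_{\substack{h\in H\\ h\text{ of type }\lambda}}\psi(h).
\end{equation}
(This gives $\chi_\lambda=(k-1)!\,d^{k-1}\mu(d)$ if $\lambda=(d^k)$ and $\chi_\lambda=0$ otherwise, but
we will not need these values.)

The elements of $H$ that fix a word $w$ form a subgroup. If it has order $d$, then $\psi$ maps it
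bijectively onto the $d$th roots of unity, whose sum is $0$ unless $d=1$. Hence
\begin{equation}\label{eq:prim}
  \sum_{\substack{h\in H\\ h\text{ fixes }w}}\psi(h)=
  \begin{cases}1&\text{if $w$ is primitive,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Counting lemmas}

\begin{lemma}\label{lem:P}
Let $u$ be a sequence of $m\ge1$ distinct integers. For $N\ge m$, the number of ways to choose a word
over $\{0,\ldots,N-1\}$ compatible with $u$ and mark one of its zeros is a polynomial $P_u(N)$, and
\[
  P_u(0)=\begin{cases}(-1)^{\des(u)}&\text{if $u$ is unimodal,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
We count the words $b$ with the mark in position $j$. Put $e=\des(u)$ and $r=m-j$. Since
$b_1=\cdots=b_j=0$, there are none unless $u_1<\cdots<u_j$. Assume this holds, so that $e\le r$.
Subtract from each $b_x$ the number of descents of $u$ smaller than $x$. This turns
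$b_{j+1}\cdots b_m$ into an arbitrary weakly increasing word of length $r$ over $\{0,\ldots,N-e-1\}$, so
the count is
\[
  \frac{(N-e)(N-e+1)\cdots(N-e+r-1)}{r!}.
\]
At $N=0$ this polynomial equals $0$ if $e<r$, and $(-1)^e$ if $e=r$. The case $e=r$ means that $u$ is
unimodal with peak $j$. A unimodal sequence has only one peak, so summing over $j$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:M}
The number of marked words fixed by $h\in\S_n$ is a polynomial $M_h(N)$, and
\[
  M_h(0)=\begin{cases}z_\lambda&\text{if $h$ has cycle type $\lambda$,}\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Suppose $h$ has $c$ cycles. Let $K$ be the number of ways to color them so that each color $i$ covers
$\lambda_i$ positions; note that $K=0$ if $c<k$. After coloring, mark one position of each color. The
$k$ cycles containing a mark must have height $0$, and each remaining cycle may have any height. Thus
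\[
  M_h(N)=K\,\lambda_1\cdots\lambda_k\,N^{c-k}.
\]
The constant term is nonzero exactly when $c=k$ and $K>0$, that is, when $h$ has type $\lambda$. In that
case $K=\prod_j m_j!$.
\end{proof}

\section{Primitive words and cyclic permutations}\label{sec:words}

A cycle is recovered from a primitive word by sorting the rotations of the word in the ordinary
lexicographic order.

\begin{lemma}[\cite{GR}]\label{lem:sort}
Over any totally ordered alphabet, the map
\[
  (\pi,b,x)\longmapsto w^x=b_x\,b_{\pi(x)}\cdots b_{\pi^{n-1}(x)}
\]
is a bijection from the triples with $\pi\in\C_n$, $b$ compatible with $\pi$, and $x\in[n]$ to the
primitive words of length $n$. The word $w^x$ is a rearrangement of $b$.
\end{lemma}

\begin{proof}
Let $R$ move the first letter of a word to the end, so that $w^{\pi(x)}=Rw^x$. As $\pi$ is an $n$-cycle,
$w^x$ is a rearrangement of $b$ and its rotations are $w^1,\ldots,w^n$.

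Let $x<y$. By \eqref{eq:compat}, either $w^x$ has a smaller first letter than $w^y$, or the first letters
agree and $\pi(x)<\pi(y)$, in which case the same reasoning applies to the second letters, and so on.
Hence $w^x\le w^y$, and equality would force $\pi^t(x)<\pi^t(y)$ for all $0\le t<n$. This is impossible,
because $\pi^t(x)=n$ for one such $t$. So $w^1<\cdots<w^n$. The image $w$ of a triple is therefore
primitive, and it determines the triple: if $w^1<\cdots<w^n$ are the rotations of $w$, then
\[
  w^{\pi(y)}=Rw^y,\qquad b_y=\text{the first letter of }w^y,\qquad w^x=w.
\]

Conversely, for any primitive word $w$ these rules define an $n$-cycle $\pi$, a weakly increasing word
$b$ and an index $x$. If $y<z$ and $b_y=b_z$, then moving the common first letter to the end preserves the
inequality $w^y<w^z$, so $\pi(y)<\pi(z)$. Thus $b$ is compatible with $\pi$. The triple maps to $w$, since
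$b_{\pi^t(x)}$ is the first letter of $R^tw$.
\end{proof}

\section{Proof of the main result}\label{sec:pf}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\ge n$. In a marked word compatible with $\pi\in\S_n$ the colors weakly increase, so color $i$
occupies exactly the positions of the segment $\pi^{(i)}$. The letters then increase strictly from one
segment to the next, whatever their heights. The heights and the mark can thus be chosen separately on
each segment, and the number of marked words compatible with $\pi$ is $\prod_i P_{\pi^{(i)}}(N)$.

We claim that both sides of
\begin{equation}\label{eq:key}
  n\sum_{\pi\in\C_n}\ \prod_{i=1}^k P_{\pi^{(i)}}(N)=\sum_{h\in H}\psi(h)\,M_h(N)
\end{equation}
count the primitive marked words. For the left side this is Lemma~\ref{lem:sort}, because rearranging a
word does not change the number of ways to mark it. For the right side it is \eqref{eq:prim}, summed over
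all marked words.

Since \eqref{eq:key} holds for all $N\ge n$, it is an identity of polynomials, and we may set $N=0$. By
Lemma~\ref{lem:P} and \eqref{eq:des}, the left side becomes
$n\sum_{\pi\in\C_\lambda}(-1)^{|\Des(\pi)\setminus S(\lambda)|}$. By Lemma~\ref{lem:M} and
\eqref{eq:ind}, the right side becomes $n\chi_\lambda$.
\end{proof}

To illustrate, take $\lambda=(2,2)$. An increasing segment has $P_u(N)=N+1$ and a decreasing one has
$P_u(N)=N-1$. The cycles $23|41$, $34|21$, $41|23$ and $43|12$ each contribute $N^2-1$, while $24|13$
contributes $(N+1)^2$ and $31|42$ contributes $(N-1)^2$. So the left side of \eqref{eq:key} is
$4(6N^2-2)$. On the right, the identity contributes $24N^2$, the element $(1\,3)(2\,4)$ contributes $-8$,
and the two $4$-cycles contribute $0$. The constant term is $-8=4\chi_{(2,2)}$.

\section{Other fine sets}\label{sec:fine}

Adin and Roichman call a set of permutations \emph{fine} for a character when the analogue of
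Theorem~\ref{thm:main} holds. Lemmas~\ref{lem:P} and~\ref{lem:M} do not involve $\C_n$, and they also give a
direct proof of the following form of the criterion in \cite{AR,Ath}. Here $\S_\alpha$ is the Young
subgroup of a composition $\alpha$.

\begin{proposition}
Let $\mathcal B\subseteq\S_n$, and let $\theta$ be a character of $\S_n$ such that
\[
  |\{\pi\in\mathcal B:\Des(\pi)\subseteq S(\alpha)\}|=\frac1{|\S_\alpha|}\sum_{h\in\S_\alpha}\theta(h)
\]
for every composition $\alpha$ of $n$. Then $\theta_\lambda$ is the sum of
$(-1)^{|\Des(\pi)\setminus S(\lambda)|}$ over the $\lambda$-unimodal $\pi\in\mathcal B$.
\end{proposition}

\begin{proof}
Let $b$ be a weakly increasing word whose distinct letters have multiplicities
$\alpha_1,\alpha_2,\ldots$. It is compatible with $\pi$ exactly when $\Des(\pi)\subseteq S(\alpha)$. It has
$n!/|\S_\alpha|$ rearrangements $w$, each with stabilizer conjugate to $\S_\alpha$. The hypothesis
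therefore says that
\[
  n!\,|\{\pi\in\mathcal B: b\text{ is compatible with }\pi\}|=\sum_w\ \sum_{h\text{ fixes }w}\theta(h).
\]
Summing over the weakly increasing marked words $b$ gives, for $N\ge n$,
\[
  n!\sum_{\pi\in\mathcal B}\ \prod_{i=1}^kP_{\pi^{(i)}}(N)=\sum_{h\in\S_n}\theta(h)\,M_h(N).
\]
Set $N=0$. There are $n!/z_\lambda$ permutations of type $\lambda$, so the right side becomes
$n!\,\theta_\lambda$, while the left side becomes $n!$ times the stated sum.
\end{proof}

If $\mathcal B$ is a Knuth class of shape $\nu$ and $\theta$ is the irreducible character indexed by $\nu$,
then both sides of the hypothesis equal the Kostka number $K_{\nu\alpha}$, by the Robinson--Schensted
correspondence and Young's rule. This recovers Roichman's formula \cite{Roi} for the symmetric group.

\end{document}
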